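\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\lt}{\left}
\newcommand{\rt}{\right}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\leg}[2]{\lt(\frac{#1}{#2}\rt)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\begin{document}

\title[Shimura lifts of mock modular forms]{Shimura lifts of mock modular forms\\ and differences of singular moduli}
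\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Shimura lift to mock modular forms of weight $k+1/2\geq 3/2$ in the plus space with weakly holomorphic shadows. The lifts are modular integrals of weight $2k$ with explicit rational period functions. For odd $k$, their central $L$-values are sums of logarithms of integers, and we identify them with CM values of Green functions. For the weight $3/2$ basis of Jeon, Kang and Kim, the central value is a rational multiple of $\pi$ times the logarithm of the Gross--Zagier norm of a difference of singular moduli. In this weight we also obtain infinite products of Borcherds type and the central values of all Dirichlet twists.
\end{abstract}
\maketitle

\section{Introduction}

Let $\tau=u+iv$ lie in the upper half plane $\HH$, and put $q=e(\tau)=e^{2\pi i\tau}$. For $\kappa\in\frac12+\Z$, we denote by $H^!_\kappa$ the space of harmonic weak Maass forms of weight $\kappa$ on $\G_0(4)$ whose Fourier expansions are supported on $(-1)^{\kappa-1/2}n\equiv0,1\pmod 4$, and by $M^!_\kappa$ its subspace of weakly holomorphic forms. The operator $\xi_\kappa=2iv^\kappa\overline{\partial/\partial\bar\tau}$ maps $H^!_\kappa$ onto $M^!_{2-\kappa}$ with kernel $M^!_\kappa$ \cite{BF}. The holomorphic part of $h\in H^!_\kappa$ is a \textit{mock modular form} with \textit{shadow} $\xi_\kappa h$.

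The arithmetic of a form of half-integral weight usually appears after its coefficients along a square class are lifted to integral weight. For the Borcherds--Zagier basis $f_{-D}=q^{-D}+O(q)$ of $M^!_{1/2}$, these coefficients are the exponents of infinite products with divisors at CM points \cite{Bo,Z}. For the weight $1/2$ mock modular forms of Duke, Imamo\={g}lu and T\'{o}th, they give \textit{modular integrals} in the sense of Knopp \cite{Kn}, that is, $q$-series which are modular up to rational functions \cite{DIT,S}.

Jeon, Kang and Kim \cite{JKK} constructed, for each $D\geq0$ with $D\equiv0,3\pmod4$, the unique weight $3/2$ mock modular form
$$g_D(\tau)=\sum_{n\geq0}b(D,n)q^n$$
with shadow $f_{-D}$. Its coefficients have since been expressed as cycle integrals and as regularized inner products \cite{JKK2,AS,LZ}. These descriptions are analytic, and they leave open whether $g_D$ encodes algebraic numbers as its shadow does. We show that it does, and that they are found in its $L$-values. The answer is the same in every weight $k+1/2$ with $k$ odd.

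Let $k\geq1$, and let $g=\sum_{n\geq0}c_g(n)q^n$ be a mock modular form of weight $k+1/2$ with shadow $f=\sum c_f(n)q^n$. Modulo $M^!_{k+1/2}$, every mock modular form of this weight has such an expansion. If $k=1$, we assume throughout that $c_f(0)=0$. This only sets aside $g_0$, a multiple of the generating function of the Hurwitz class numbers $H(n)$. We call a fundamental discriminant $d$ \textit{admissible} if $(-1)^kd>0$ and $D|d|$ is not a square for any $D>0$ with $c_f(-D)\neq0$. The second condition excludes finitely many $d$. Define the Shimura lift and its $L$-series by the classical formulas
\begin{gather}
\cS_dg=\frac{c_g(0)}2L\lt(1-k,\leg d\cdot\rt)+\sum_{m\geq1}A(m)q^m,\qquad A(m)=\sum_{\delta|m}\leg d\delta\delta^{k-1}c_g\lt(\frac{|d|m^2}{\delta^2}\rt),\label{lift}\\
L(g,d;s)=\sum_{m\geq1}\frac{A(m)}{m^s}=L\lt(s-k+1,\leg d\cdot\rt)\sum_{m\geq1}\frac{c_g(|d|m^2)}{m^s}.\nonumber
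\end{gather}
In sums over $D$ we always write $\Delta=D|d|$. Let $\cQ_\Delta$ be the set of integral binary quadratic forms $Q=[a,b,c]$ of discriminant $\Delta$, let $\chi_d$ be the genus character on it, and put $Q(\tau)=a\tau^2+b\tau+c$. For $r\in\Q$, the set
$$\cQ_\Delta(r)=\{Q\in\cQ_\Delta\,|\ a>0>Q(r)\}$$
is finite.

\begin{thm}\label{main1}
If $d$ is admissible, then $A(m)$ has polynomial growth and
\begin{multline*}
\tau^{-2k}\cS_dg(-1/\tau)-\cS_dg(\tau)\\
=(-1)^{\lfloor\frac{k+1}2\rfloor}8^ki\sum_{D>0}\overline{c_f(-D)}\sum_{Q\in\cQ_\Delta(0)}\chi_d(Q)\lt(\frac{a^k}{Q(\tau)^k}\int_{-b/2a}^\tau Q(z)^{k-1}dz-\frac1{(2k-1)\tau}\rt).
\end{multline*}
\end{thm}

Let $\G=PSL_2(\Z)$, and let $\mathsf P_n$ and $\mathsf Q_n$ be the Legendre functions. The Green functions of $\G$ are
$$G_1(z,z')=\log|j(z)-j(z')|^2,\qquad G_k(z,z')=-2\sum_{\g\in\G}\mathsf Q_{k-1}(\cosh\mathrm{dist}(z,\g z'))\quad(k>1).$$
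For negative discriminants $d_1,d_2$, let $G_k(d_1,d_2)$ be the sum of $G_k(z_1,z_2)/(|\G_{z_1}||\G_{z_2}|)$ over the CM points $z_i\in\G\backslash\HH$ of discriminant $d_i$.

\begin{thm}\label{main2}
Let $k$ be odd and $d$ admissible. Then $L(g,d;s)$ continues meromorphically to $\C$, is holomorphic at $s=k$, and
\begin{equation}\label{logs}
L(g,d;k)=\frac{(8\pi)^k}{(2k-1)!!}\sum_{D>0}\overline{c_f(-D)}\,\Delta^{\frac{k-1}2}\sum_{Q\in\cQ_\Delta(0)}\chi_d(Q)\,\mathsf P_{k-1}\lt(\frac b{\sqrt\Delta}\rt)\log a.
\end{equation}
If every $-D$ that occurs is a fundamental discriminant prime to $d$, then
\begin{equation}\label{green}
L(g,d;k)=-\frac{(8\pi)^k}{(2k-1)!!}\sum_{D>0}\overline{c_f(-D)}\,\Delta^{\frac{k-1}2}G_k(-D,d).
\end{equation}
\end{thm}

In particular, let $-D$ and $d$ be coprime negative fundamental discriminants whose fields contain $w_1$ and $w_2$ roots of unity. Then
\begin{equation}\label{GZ}
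L(g_D,d;1)=-\frac{64\pi}{w_1w_2}\log\prod_{z_1,z_2}|j(z_1)-j(z_2)|.
\end{equation}
When $f$ has algebraic coefficients, (\ref{logs}) and Baker's theorem \cite{Ba} show that $\pi^{-k}L(g,d;k)$ is zero or transcendental. The value (\ref{GZ}) is never zero, since a difference of singular moduli is never a unit \cite{Li}.

In weight $3/2$ the lift can be exponentiated. For $D>0$ and $d$ admissible for $g_D$, set $\rho=H(D)H(|d|)$ and
$$\Psi(\tau)=q^{-\rho}\prod_{m\geq1}\ \prod_{n\,(|d|)}\lt(1-e\lt(\frac n{|d|}\rt)q^m\rt)^{\leg dn\frac{i\,b(D,|d|m^2)}{8\pi m\sqrt{|d|}}},\qquad R_r(\tau)=\prod_{Q\in\cQ_\Delta(r)}Q(\tau)^{\chi_d(Q)}.$$

\begin{thm}\label{main3}
(1) The product $\Psi$ converges on $\HH$ and satisfies $\Psi(-1/\tau)=R_0(\tau)\Psi(\tau)$.

(2) If $r\in\Q$ has denominator $N$, then $\lim_{v\to0}e^{-2\pi\rho/(N^2v)}\Psi(r+iv)$ is a root of unity times the rational number $R_r(r)^{-1}$.

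(3) Let $\psi$ be a primitive character modulo $N$, and let $\mathfrak g(\bar\psi)$ be the Gauss sum of $\bar\psi$. Then $\sum A(m)\psi(m)m^{-s}$ continues analytically to $s=1$. Its value there lies in $\pi^2\overline\Q$ if $\psi$ is odd. If $\psi$ is even, the value is
$$-\frac{8\pi}{\mathfrak g(\bar\psi)}\sum_{p\,(N)^*}\bar\psi(p)\log\lt|R_{p/N}(p/N)\rt|.$$
\end{thm}

For example, if $D=3$ and $d=-4$, then
$$R_0(\tau)=\frac{(\tau^2-3)(\tau^2+2\tau-2)(\tau^2-2\tau-2)}{(3\tau^2-1)(2\tau^2+2\tau-1)(2\tau^2-2\tau-1)},\qquad L(g_3,-4;1)=-\frac{8\pi}3\log1728.$$

Let $w'<w$ denote the roots of $Q$. The period functions in \cite{DIT} are built from $(\tau-w)^{-1}-(\tau-w')^{-1}$ and belong to the factorizations of $\Delta$ into two positive discriminants. Those of $\cS_dg_D$ are built from $(\tau-w)^{-1}+(\tau-w')^{-1}$ and belong to the factorizations into two negative discriminants. Thus the two families of mock modular forms complement each other.

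Rational period functions were classified by Choie and Zagier \cite{CZ}, who also use the principal parts of $Q^{-k}$. Products attached to harmonic forms of weight $1/2$ are due to Schwagenscheidt \cite{S}, and $p$-adic products with real quadratic divisors to Darmon and Vonk \cite{DV}. The equality of the right sides of (\ref{logs}) and (\ref{green}) is a theorem of Gross and Zagier \cite{GZ} for $k=1$, which we use. For $k\geq3$ it is due to Gross, Kohnen and Zagier \cite{GKZ}, and our argument recovers it without Eisenstein series or holomorphic projection. What is new here is the lift, the product $\Psi$, and the appearance of these numbers as $L$-values of mock modular forms. We do not determine the arithmetic nature of the individual coefficients $b(D,n)$, and we do not treat the finitely many inadmissible $d$.

Below, $z=x+iy$, $d\mu=y^{-2}dx\,dy$, and $\cF$ is the standard fundamental domain of $\G$. We write $\Log$ for the principal logarithm and $\PP_w$ for the principal part at $w$.

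\section{Bessel and Legendre functions}

We begin with the integrals that will be needed. Set
$$\beta(t)=\frac{\sqrt\pi\,\G(\frac{t-1}2)}{t\,\G(\frac t2)}.$$
This function has a simple pole at $t=1$ with residue $2$.

\begin{lem}\label{bessel}
Let $\re t>1$ and $\lambda,R>0$, and let $B_R=\{z\in\HH\,|\ |z|<R\}$. Then
\begin{equation}\label{disc}
\int_{B_R}y^t\,d\mu=\beta(t)R^t,\qquad\int_{B_R}y^{1/2}I_{t-1/2}(\lambda y)e^{-i\lambda x}d\mu=\beta(t)R^{1/2}J_{t-1/2}(\lambda R).
\end{equation}
For $v>0$ and principal branches,
\begin{equation}\label{line}
\int_{\R+iv}(\tau-R)^{-t}(\tau+R)^{-t}e^{-i\lambda\tau}d\tau=\frac{2\pi^{3/2}e^{-\pi it}}{\G(t)}\lt(\frac\lambda{2R}\rt)^{t-1/2}J_{t-1/2}(\lambda R),
\end{equation}
and the last integral vanishes for $\lambda\leq0$.
\end{lem}
\begin{proof}
In (\ref{disc}) we may take $R=1$. Polar coordinates give
$$\int_{B_1}x^{2n-2l}y^{t+2l}d\mu=\frac{\G(n-l+\frac12)\G(\frac{t-1}2+l)}{2\G(\frac t2+n+1)},$$
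which contains the first formula. Expand the integrand of the second in powers of $\lambda$. The coefficient of $(\lambda/2)^{t-1/2+2n}$ in the integral is
$$\frac{(-1)^n\sqrt\pi}{2\,n!\,\G(\frac t2+n+1)}\sum_{l=0}^n(-1)^l\binom nl\frac{\G(\frac{t-1}2+l)}{\G(t+\frac12+l)}=\frac{(-1)^n\beta(t)}{n!\,\G(t+\frac12+n)}$$
by the Chu--Vandermonde identity. This proves (\ref{disc}).

The integral in (\ref{line}) is independent of $v$, and letting $v\to\infty$ settles the case $\lambda\leq0$. For $\lambda>0$, take $v>R$, expand in powers of $R^2/\tau^2$, and apply
$$\int_{\R+iv}\tau^{-\nu}e^{-i\lambda\tau}d\tau=\frac{2\pi e^{-\pi i\nu/2}\lambda^{\nu-1}}{\G(\nu)}$$
together with the duplication formula.
\end{proof}

Recall that
$$\sum_{n\geq0}\mathsf P_n(x)X^n=(1-2xX+X^2)^{-1/2},\qquad\mathsf Q_{k-1}(x)=\int_0^\infty\frac{dt}{(x+\sqrt{x^2-1}\cosh t)^k}\quad(x>1).$$

\begin{lem}\label{legendre}
Let $Q=[a,b,c]$ have $a>0$, discriminant $\Delta>0$ and roots $w'<w$. Put
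$$\Pi_Q=\PP_w(Q^{-k})-\PP_{w'}(Q^{-k}),\qquad\theta_Q=\tau^{k-1}Q(\tau)^{-k}d\tau.$$

(1) We have
$$\Pi_Q(\tau)=(-1)^{k-1}\frac{(2k-1)!!}{(k-1)!}\frac{(2a)^k\Delta^{1/2-k}}{Q(\tau)^k}\int_{-b/2a}^\tau Q(z)^{k-1}dz.$$

(2) We have $\Res_w\theta_Q=-\Res_{w'}\theta_Q=\Delta^{-k/2}\mathsf P_{k-1}(b/\sqrt\Delta)$. If $c<0$, then
$$\Res_w(\Log(\tau)\theta_Q)-\Res_{w'}(\Log(-\tau)\theta_Q)=\log|c/a|\cdot\Res_w\theta_Q.$$

(3) If $c>0$, then $\int_0^{i\infty}\theta_Q=2\sgn(b)^k\Delta^{-k/2}\mathsf Q_{k-1}(|b|/\sqrt\Delta)$.
\end{lem}
\begin{proof}
(1) Denote the integral by $I(\tau)$. Then $I(w')=-I(w)$, and $I'$ vanishes to order $k-1$ at both roots. Hence $I/(I(w)Q^k)$ has the same principal parts as $\Pi_Q$. Both vanish at infinity, so they are equal. Finally,
$$I(w)=(-a)^{k-1}\lt(\frac{\sqrt\Delta}{2a}\rt)^{2k-1}\int_0^1(1-x^2)^{k-1}dx=(-1)^{k-1}\frac{(k-1)!}{(2k-1)!!}\frac{\Delta^{k-1/2}}{(2a)^k}.$$

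(2) For small $X$, integrate $\sum_{k\geq1}X^{k-1}\tau^{k-1}Q^{-k}=(Q-X\tau)^{-1}$ over a small circle about $w$. The residue of the right side is $(\Delta-2bX+X^2)^{-1/2}$, which gives $\Res_w\theta_Q$. The other assertions follow from the substitution $\tau\mapsto c/(a\tau)$, which for $c\neq0$ interchanges $w$ and $w'$ and sends $\theta_Q$ to $-\theta_Q$. The relation between the two residues extends to $c=0$ by continuity.

(3) Turn the path to the real half-line that contains no root, and put $\tau=\sgn(b)\sqrt{c/a}\,e^t$.
\end{proof}

\section{Weak Maass-Poincar\'{e} series and quadratic forms}

Put $\kappa=k+1/2$ and $\eta=(-1)^{\lfloor(k+1)/2\rfloor}$. For $4|c$, let
$$K^+(m,n;c)=(1-i)\lt(1+\leg4{c/4}\rt)\sum_{l\,(c)^*}\leg cl\varepsilon_l\,e\lt(\frac{m\bar l+nl}c\rt),$$
where $\varepsilon_l=1$ or $i$ according as $l\equiv1$ or $3\pmod4$.

We recall the Poincar\'{e} series of \cite[Theorem 4.4]{JKK}. Let $D>0$ with $(-1)^kD\equiv0,1\pmod4$, and let $\re s>1$. The series $F_D^+(\tau,s)$ has weight $\kappa$, satisfies the plus space condition, and is an eigenfunction of the Laplacian with eigenvalue $(s-\frac\kappa2)(1-\frac\kappa2-s)$. Its expansion is
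\begin{equation}\label{FD}
F_D^+(\tau,s)=\M_D(v,s)e(Du)+\sum_nb_D(n,s)\W_n(v,s)e(nu).
\end{equation}
Here, with $X=4\pi Dv$,
\begin{equation}\label{MW}
\begin{gathered}
\M_D(v,s)=\G(2s)^{-1}X^{s-\kappa/2}e^{-X/2}\,{}_1F_1(s-\tfrac\kappa2;2s;X),\\
\W_n(v,\tfrac\kappa2)=\begin{cases}\G(\kappa)^{-1}n^{\kappa-1}e^{-2\pi nv},&n>0,\\0,&n\leq0.\end{cases}
\end{gathered}
\end{equation}
For $n\neq0$, the function $\W_n$ and its derivative in $s$ decay as $v\to\infty$, while $\W_0$ is a multiple of $v^{1-s-\kappa/2}$. The relation $K_{3/2}(m,n,c)=-iK_{1/2}(-m,-n,c)$ between the Kloosterman sums of \cite{JKK} lets us write, for $n>0$,
\begin{equation}\label{bD}
b_D(n,s)=\eta\sqrt2\,\pi(Dn)^{\frac14-\frac k2}\sum_{0<c\equiv0\,(4)}\frac{K^+((-1)^kD,(-1)^kn;c)}cJ_{2s-1}\lt(\frac{4\pi\sqrt{Dn}}c\rt).
\end{equation}

Let $d$ be fundamental with $(-1)^kd>0$, and assume that $\Delta=D|d|$ is not a square. The genus character on $\cQ_\Delta$ is given by $\chi_d(Q)=\leg dn$ if $Q$ represents an integer $n$ prime to $d$, and by $\chi_d(Q)=0$ if there is no such $n$ \cite[I.2]{GKZ}. It is $\G$-invariant and satisfies
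\begin{equation}\label{chi}
\chi_d([a,-b,c])=\chi_d([a,b,c]),\qquad\chi_d(-Q)=(-1)^k\chi_d(Q).
\end{equation}
Define
\begin{gather*}
T_m(a)=\sum_{\substack{b\,(2a)\\b^2\equiv\Delta\,(4a)}}\chi_d\lt(\lt[a,b,\frac{b^2-\Delta}{4a}\rt]\rt)e\lt(\frac{mb}{2a}\rt),\\
Z_\Delta(m,t)=\sum_{a\geq1}\frac{T_m(a)}{\sqrt a}J_{t-1/2}\lt(\frac{\pi m\sqrt\Delta}a\rt).
\end{gather*}
The sum $T_m(a)$ is real and has $O_{\Delta,\epsilon}(a^\epsilon)$ terms. Hence $Z_\Delta(m,t)$ is holomorphic for $\re t>1$, and it is $O(m^{\re t-1/2})$ locally uniformly there.

\begin{prop}[Kohnen {\cite[Proposition 5]{K2}}; see also \cite{DIT}]\label{kohnen}
For $a\geq1$ and $m\geq0$,
$$T_m(a)=\frac14\sum_{\delta|(m,a)}\leg d\delta\sqrt{\frac\delta a}\,K^+\lt((-1)^kD,\frac{dm^2}{\delta^2};\frac{4a}\delta\rt).$$
\end{prop}

Note that the case $m=0$ is the same as the case $m=4a$.

\begin{lem}\label{sum}
Let $m\geq1$ and $n_\delta=|d|m^2/\delta^2$. For $\re s>1$,
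$$\sum_{\delta|m}\leg d\delta\delta^{k-1}(Dn_\delta)^{k-\frac12}b_D(n_\delta,s)=\eta\sqrt2\,\pi\Delta^{\frac k2-\frac14}m^{k-\frac12}Z_\Delta(m,2s-\tfrac12).$$
\end{lem}
\begin{proof}
Insert (\ref{bD}) and write $c=4a/\delta$. The argument of the Bessel function becomes $\pi m\sqrt\Delta/a$, and
$$\delta^{k-1}(Dn_\delta)^{\frac k2-\frac14}c^{-1}=\Delta^{\frac k2-\frac14}m^{k-\frac12}a^{-\frac12}\cdot\frac14\sqrt{\frac\delta a}.$$
Now apply Proposition \ref{kohnen}.
\end{proof}

It will be convenient to restate Theorem \ref{main1}. Given $f$ and an admissible $d$, put
$$\omega(Q)=\overline{c_f(-D)}\,\Delta^{k-1/2}\chi_d(Q)\quad(Q\in\cQ_\Delta),\qquad\alpha=(-1)^{\lfloor k/2\rfloor}\frac{4^k(k-1)!}{(2k-1)!!}.$$
Sums involving $\omega$ run over the forms of all discriminants $\Delta=D|d|$ with $D>0$ and $c_f(-D)\neq0$. By Lemma \ref{legendre}(1), the identity in Theorem \ref{main1} is
\begin{equation}\label{period}
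\tau^{-2k}\cS_dg(-1/\tau)-\cS_dg(\tau)=-i\alpha\sum_{a>0>c}\omega(Q)\lt(\Pi_Q(\tau)-\frac{p_Q}\tau\rt),
\end{equation}
where $p_Q=\lim_{\tau\to\infty}\tau\Pi_Q(\tau)$.

\section{Weight 3/2 mock modular forms}

In this section $k=1$, $g=g_D$ with $D>0$, and $d$ is admissible. By \cite[Proposition 5.2 and Theorem 5.3]{JKK}, the coefficient $b_D(n,s)$ continues holomorphically to $s=3/4$, and
\begin{equation}\label{JKK}
\begin{aligned}
b(D,0)&=-16\pi H(D),\\
b(D,n)&=4\sqrt{Dn}\,\frac\partial{\partial s}b_D(n,s)\Big|_{s=3/4}+192\pi H(D)H(n)\qquad(0<n\neq D).
\end{aligned}
\end{equation}
In particular, the constant term of $\cS_dg_D$ is $-8\pi\rho$. We shall realize the lift as the derivative of a logarithmic potential.

For $Q\in\cQ_\Delta$, put $Q_\tau=(a|\tau|^2+bu+c)/v$. Then
$$(Q\circ\g)_\tau=Q_{\g\tau},\qquad|Q(\tau)|^2=v^2(Q_\tau^2+\Delta),\qquad Q_\tau=\sqrt\Delta\sinh\sigma,$$
where $\sigma$ is the signed distance from $\tau$ to the geodesic $Q_\tau=0$. If $a>0$, the region $Q_\tau<0$ is the half-disc with center $-b/2a$ and radius $\sqrt\Delta/2a$. We consider the locally finite sums
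$$W(\tau)=\sum_{a>0>Q_\tau}\chi_d(Q),\qquad V(\tau)=\sum_{a>0>Q_\tau}\chi_d(Q)\log\frac{|Q(\tau)|}{v\sqrt\Delta}.$$
Both have period $1$ and vanish for $v>\sqrt\Delta/2$. The function $W$ is a weight $0$ analogue of the local polynomials of \cite{BKK}.

\begin{lem}\label{wind}
Off the geodesics, $W$ is $\G$-invariant. If $\g\in\G$ and $r=\g^{-1}\infty\in\Q$, then
$$\sum_{Q\in\cQ_\Delta(r)}\chi_d(Q)=0,\qquad V(\g\tau)=V(\tau)-\log|R_r(\tau)|.$$
\end{lem}
\begin{proof}
Since $\chi_d$ is odd, each of $W$ and $V$ has the form
$$Y(\tau)=\frac14\sum_{Q\in\cQ_\Delta}\chi_d(Q)(\sgn a-\sgn Q_\tau)\,\phi(Q_\tau)$$
with an even function $\phi$. In $Y(\g\tau)$, replace $Q$ by $Q\circ\g^{-1}$. This changes $\sgn a$ into $\sgn Q(r)$, so
$$Y(\g\tau)-Y(\tau)=-\sum_{Q\in\cQ_\Delta(r)}\chi_d(Q)\phi(Q_\tau).$$
The involution
\begin{equation}\label{inv}
[a,b,c]\mapsto[-c,b,-a]
\end{equation}
of $\cQ_\Delta(0)$ changes the sign of $\chi_d$. Hence $W(-1/\tau)=W(\tau)$, and $W$ is invariant. The formula for $Y=W$ now gives the first identity, and then the formula for $Y=V$ gives the second.
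\end{proof}

Thus $W$ is bounded and has compact support on $\G\backslash\HH$. Let $j_m=q^{-m}+O(q)$ be the usual modular functions. Surface integrals of the following kind were introduced in \cite{DIT2}, and were evaluated for $j_m$ in terms of Kloosterman sums by Andersen and Duke \cite{AD}. We include the computation in our normalization.

\begin{prop}\label{surface}
We have $\int_\cF W\,d\mu=2\pi\rho$, and $A(m)=-4\int_\cF Wj_m\,d\mu$ for $m\geq1$. The numbers $A(m)$ are real.
\end{prop}
\begin{proof}
Let $\re t>1$. Unfold the Eisenstein series $E(z,t)$, insert the definition of $W$, and apply (\ref{disc}). All sums and integrals converge absolutely, and we get
$$\int_\cF W(z)E(z,t)\,d\mu=\beta(t)\lt(\frac{\sqrt\Delta}2\rt)^t\sum_{a\geq1}\frac{T_0(a)}{a^t}.$$
By Proposition \ref{kohnen}, the last series equals
$$4^{t-1/2}L\lt(t,\leg d\cdot\rt)\sum_{0<c\equiv0\,(4)}\frac{K^+(-D,0;c)}{c^{t+1/2}}.$$
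At $t=1$, the $L$-function equals $\pi H(|d|)/\sqrt{|d|}$. The continuation of the sum over $c$ equals $3H(D)/(\pi\sqrt D)$ there; this is the formula $H(D)=-\frac16\sqrt{D/\pi}\,b_{0,3/2}(D,3/4)$ of \cite[Section 5]{JKK}. Taking residues at $t=1$ gives $\frac3\pi\int_\cF W\,d\mu=6\rho$.

Next we use Niebur's series
$$N_m(z,t)=2\pi\sqrt m\sum_{\g\in\G_\infty\backslash\G}(\im\g z)^{1/2}I_{t-1/2}(2\pi m\im\g z)\,e(-m\re\g z).$$
It is holomorphic at $t=1$, locally uniformly in $z$, and $N_m(z,1)=j_m(z)+24\sigma_1(m)$ \cite{N,DIT}. The same unfolding gives
$$\int_\cF W(z)N_m(z,t)\,d\mu=\sqrt2\,\pi\Delta^{1/4}\sqrt m\,\beta(t)Z_\Delta(m,t).$$
So $Z_\Delta(m,t)$ continues to $t=1$ and vanishes there. With a prime denoting $\partial/\partial t$, we obtain
$$\int_\cF Wj_m\,d\mu+48\pi\rho\,\sigma_1(m)=2\sqrt2\,\pi\Delta^{1/4}\sqrt m\,Z_\Delta'(m,1).$$
On the other hand, (\ref{JKK}), Lemma \ref{sum} and the relation $\sum_{\delta|m}\leg d\delta H(|d|m^2/\delta^2)=H(|d|)\sigma_1(m)$ give
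$$A(m)=-8\sqrt2\,\pi\Delta^{1/4}\sqrt m\,Z_\Delta'(m,1)+192\pi\rho\,\sigma_1(m).$$
This is real, and comparison of the two formulas finishes the proof.
\end{proof}

Now define
$$U(\tau)=\frac1{2\pi}\int_\cF W(z)\log|j(\tau)-j(z)|\,d\mu(z),\qquad\mathcal E(\tau)=\sum_{m\geq1}\frac{A(m)}mq^m.$$
The function $U$ is $\G$-invariant. It is also continuous, because in the $j$-plane the measure $W\,d\mu$ has a compactly supported density in $L^p$ for some $p>1$.

\begin{prop}\label{potential}
We have $A(m)=O(m^3)$, and on all of $\HH$
\begin{equation}\label{UV}
U(\tau)-V(\tau)=2\pi\rho v+\frac1{8\pi}\re\mathcal E(\tau)=\log|\Psi(\tau)|.
\end{equation}
\end{prop}
\begin{proof}
Let $\mathcal L=v^2(\partial_u^2+\partial_v^2)$. Unless $z$ is an elliptic point, the Euclidean Laplacian of $\log|j(\tau)-j(z)|$ in $\tau$ is $2\pi$ times the sum of the point masses at the points $\g z$. Since $W$ is invariant, it follows that $\mathcal LU=W$ as distributions.

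The function multiplying $\chi_d(Q)$ in $V$ is $\log\cosh\sigma$ on one side of the geodesic and $0$ on the other, so it is of class $C^1$. On functions of $\sigma$ the operator $\mathcal L$ is $\partial_\sigma^2+\tanh\sigma\,\partial_\sigma$, and
$$(\partial_\sigma^2+\tanh\sigma\,\partial_\sigma)\log\cosh\sigma=1.$$
Hence $\mathcal LV=W$ as well. By Weyl's lemma, $U-V$ is harmonic on $\HH$.

For $z\in\cF$ and $v>y$ we have
$$j(\tau)-j(z)=q^{-1}\exp\Big(-\sum_{m\geq1}j_m(z)\frac{q^m}m\Big)$$
(see \cite{Z}). With Proposition \ref{surface}, this gives the first equality in (\ref{UV}) for $v>\sqrt\Delta/2$. Thus $U-V-2\pi\rho v$ is a harmonic function of $q$ on the whole unit disc. Its Taylor series converges there, so $\mathcal E$ converges on $\HH$ and the equality holds everywhere.

Let $v\leq1$. By invariance, $U(\tau)=O(v^{-1})$. A form occurring in $V(\tau)$ satisfies $a<\sqrt\Delta/2v$, $|2au+b|<\sqrt\Delta$ and $|Q_\tau|\leq\Delta/4v$, so $V(\tau)=O(v^{-2})$. Taking Fourier coefficients at $v=1/m$ gives $A(m)=O(m^3)$. By M\"obius inversion, $b(D,|d|m^2)$ also has polynomial growth, so $\Psi$ converges. Evaluating the Gauss sums in its logarithm, we find
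\begin{equation}\label{PsiE}
\Psi=q^{-\rho}\exp(\mathcal E/8\pi),
\end{equation}
which is the second equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By (\ref{UV}) and Lemma \ref{wind}, we have $|\Psi(\g\tau)|=|R_r(\tau)\Psi(\tau)|$ for $r=\g^{-1}\infty\in\Q$. Hence
\begin{equation}\label{trans}
\Psi(\g\tau)=\zeta_\g R_r(\tau)\Psi(\tau),\qquad|\zeta_\g|=1.
\end{equation}
The involution (\ref{inv}) preserves $Q(i)$, so $R_0(i)=1$. Setting $\tau=i$ proves (1).

Since $\Psi(\tau+1)=e(-\rho)\Psi(\tau)$ and $\rho\in\Q$, part (1) shows that every $\Psi(\g\tau)/\Psi(\tau)$ is a root of unity times an element of $\Q(\tau)$. So $\zeta_\g$ is a root of unity. Moreover, $\g(r+iv)=\g\infty+i/(N^2v)$ with $\g\infty\in\Q$. Therefore (\ref{trans}) gives
$$\Psi(r+iv)=\zeta\,R_r(r)^{-1}e^{2\pi\rho/(N^2v)}(1+O(v))\qquad(v\to0)$$
for a root of unity $\zeta$. This proves (2).

By (\ref{PsiE}) and continuity, it follows that
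$$\mathcal E(r+iv)=\frac{16\pi^2\rho}{N^2v}+8\pi\ell(r)+O(v),\qquad\ell(r)\in-\log|R_r(r)|+\pi i\Q.$$
For large $\re s$ we have
$$\int_0^\infty\mathcal E(r+iv)v^{s-2}dv=(2\pi)^{1-s}\G(s-1)\sum_{m\geq1}\frac{A(m)e(mr)}{m^s}.$$
So the Dirichlet series continues meromorphically to $\re s>0$ and takes the value $8\pi\ell(r)$ at $s=1$. The value in (3) is therefore $8\pi\mathfrak g(\bar\psi)^{-1}\sum_p\bar\psi(p)\ell(p/N)$. Since $A(m)$ is real, $\ell(-r)=\overline{\ell(r)}$. Only $\re\ell$ contributes for even $\psi$, and only $\im\ell$ contributes for odd $\psi$.
\end{proof}

\section{Mock modular forms of higher weight}

In this section $k\geq2$, so that the Poincar\'{e} series converge near $s=\kappa/2$. Fix $f\in M^!_{2-\kappa}$ and an admissible $d$. As in \cite{JKK}, we differentiate a Poincar\'{e} series at a point where it vanishes.

\begin{prop}\label{harm}
There is a mock modular form $g_f=O(q)$ of weight $\kappa$ with shadow $f$ whose lift has the coefficients
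\begin{equation}\label{Ak}
A(m)=\frac{2\sqrt2\,\pi\eta}{\G(\kappa)}(4\pi m)^{k-\frac12}\sum_{D>0}\overline{c_f(-D)}\,\Delta^{\frac k2-\frac14}Z_\Delta'(m,k).
\end{equation}
Moreover, for all $m\geq1$,
\begin{equation}\label{zero}
\sum_{D>0}\overline{c_f(-D)}\,\Delta^{\frac k2-\frac14}Z_\Delta(m,k)=0.
\end{equation}
\end{prop}
\begin{proof}
Put $\lambda_D=\overline{c_f(-D)}(4\pi D)^{\kappa-1}$ and $F(\tau,s)=\sum_{D>0}\lambda_DF_D^+(\tau,s)$. Then $F(\tau,\kappa/2)$ is a cusp form in the plus space. By Petersson's formula, its inner product with a cusp form $\varphi$ in that space is proportional to $\sum_Dc_f(-D)c_\varphi(D)$. This sum is the constant term of $(f\varphi)|U_4$. The latter is a weakly holomorphic form of weight $2$ on $\G$, so its constant term is zero. Hence $F(\tau,\kappa/2)=0$, and
$$h=\frac\partial{\partial s}F(\tau,s)\Big|_{s=\kappa/2}$$
is harmonic.

We read off the expansion of $h$ from (\ref{FD}) and (\ref{MW}). The terms with $n<0$ decay, and the term with $n=0$ is a multiple of $v^{1-\kappa}$. So the holomorphic part $g_f$ of $h$ is $O(q)$. If $n>0$ and $c_f(-n)=0$, then $\sum_D\lambda_Db_D(n,\kappa/2)=0$, and the $n$th term of $h$ is
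$$\frac{n^{\kappa-1}}{\G(\kappa)}\sum_{D>0}\lambda_D\frac\partial{\partial s}b_D(n,s)\Big|_{s=\kappa/2}\,q^n.$$
Since $d$ is admissible, this applies to every $n=|d|m^2$. Lemma \ref{sum} now gives (\ref{Ak}) and (\ref{zero}).

It remains to find the shadow. As $X=4\pi Dv\to\infty$,
$$\frac\partial{\partial s}\M_D(v,s)\Big|_{s=\kappa/2}=e^{-X/2}\Big(\sum_{n\geq1}\frac{X^n}{n\,\G(\kappa+n)}+O(\log X)\Big)\sim X^{-\kappa}e^{X/2}.$$
Thus the $D$th term of $h$ is asymptotic to $\lambda_DX^{-\kappa}e^Xq^D$ when $\lambda_D\neq0$. Being harmonic, this term is a combination of $q^D$ and $\G(1-\kappa,-X)q^D$. Its image under $\xi_\kappa$ is therefore
$$\overline{\lambda_D}(4\pi D)^{1-\kappa}q^{-D}=c_f(-D)q^{-D}.$$
In the plus space, the expansion at infinity controls the other cusps. So $\xi_\kappa h-f$ is a holomorphic modular form of negative weight, and it vanishes.
\end{proof}

For $a>0$ and $\tau\in\HH$, put $\log_\infty Q(\tau)=\log a+\Log(\tau-w)+\Log(\tau-w')$. We now let the weight vary in the hyperbolic Poincar\'{e} series of \cite{K2,KZ}. Other variants of these series lead to the modular integrals of Parson \cite{P} and of Knopp (see \cite{BM}).

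\begin{prop}\label{logseries}
On $\HH$ we have $\sum_{a>0}\omega(Q)Q(\tau)^{-k}=0$ and
$$\cS_dg_f(\tau)=-\frac\alpha\pi\sum_{a>0}\omega(Q)\frac{\log_\infty Q(\tau)-\log\sqrt\Delta}{Q(\tau)^k}.$$
\end{prop}
\begin{proof}
Using the branch $\log_\infty$, define
$$\Phi(\tau,t)=\sum_{D>0}\overline{c_f(-D)}\,\Delta^{\frac{k-1}2}\sum_{\substack{Q\in\cQ_\Delta\\a>0}}\chi_d(Q)\lt(\frac{Q(\tau)}{\sqrt\Delta}\rt)^{-t}.$$
Locally in $\tau$ we have $|Q(\tau)|\gg\max(|a|,|b|,|c|)$, and $\cQ_\Delta$ contains $O(Y^{1+\epsilon})$ forms with coefficients bounded by $Y$. So the series converges locally uniformly for $\re t>1$. Poisson summation and (\ref{line}), with $R=\sqrt\Delta/2a$, give
$$\Phi(\tau,t)=\frac{2\pi^{3/2}e^{-\pi it}}{\G(t)}\sum_{m\geq1}(2\pi m)^{t-\frac12}\sum_{D>0}\overline{c_f(-D)}\,\Delta^{\frac k2-\frac14}Z_\Delta(m,t)\,q^m.$$
By (\ref{zero}), $\Phi(\tau,k)=0$, which is the first assertion. For the same reason, only the derivative of $Z_\Delta$ contributes to $\Phi'(\tau,k)$. Comparing with (\ref{Ak}), we get
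$$\cS_dg_f=(-1)^k\eta\,\frac{2^k\G(k)}{\sqrt\pi\,\G(k+\frac12)}\,\Phi'(\tau,k)=\frac\alpha\pi\,\Phi'(\tau,k).\qedhere$$
\end{proof}

Split the vanishing series according to the signs of the roots:
$$P_+=\sum_{\substack{a,c>0\\b<0}}\frac{\omega(Q)}{Q^k},\qquad P_0=\sum_{a>0>c}\frac{\omega(Q)}{Q^k},\qquad P_-=\sum_{\substack{a,c>0\\b>0}}\frac{\omega(Q)}{Q^k}.$$
The sum $P_0$ is finite. The main point of this section is that the two infinite sums are rational functions too.

\begin{lem}\label{rational}
We have
$$P_+(\tau)-P_-(\tau)=-\sum_{a>0>c}\omega(Q)\lt(\Pi_Q(\tau)-\frac{p_Q}\tau\rt).$$
\end{lem}
\begin{proof}
If $a,b,c>0$, then both roots of $Q$ are negative, and for $|\arg\tau|<\pi$
\begin{equation}\label{sector}
|Q(\tau)|\geq\cos^2(\tfrac12\arg\tau)\,(a|\tau|^2+b|\tau|+c).
\end{equation}
There are $O(b^\epsilon)$ such forms for each $b$, and $(b|\tau|+c)^{-k}\leq(b|\tau|)^{-3/2}$. Hence $P_-$ is holomorphic off $(-\infty,0]$ and is $O(|\tau|^{-3/2})$ on $\re\tau\geq0$. By (\ref{chi}), $P_+(\tau)=P_-(-\tau)$ and $P_0$ is even. So the identity $P_++P_0+P_-=0$ of Proposition \ref{logseries} holds on all of $\C\setminus\R$.

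Write $P_0=C_++C_-$, where $C_+$ and $C_-$ collect the principal parts at the positive and the negative roots. On $\C\setminus\R$ we then have
$$P_++C_+=-(P_-+C_-).$$
The left side is holomorphic off $[0,\infty)$, and the right side is holomorphic off $(-\infty,0]$. Together they define a holomorphic function on $\C\setminus\{0\}$. It is $O(|\tau|^{-3/2})$ at $0$ and tends to $0$ at infinity, so it equals $p/\tau$ for a constant $p$. Consequently
$$P_+-P_-=\frac{2p}\tau-(C_+-C_-)=\frac{2p}\tau-\sum_{a>0>c}\omega(Q)\Pi_Q.$$
Multiplying by $\tau$ and letting $\tau\to i\infty$ gives $2p=\sum_{a>0>c}\omega(Q)p_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $k=1$. Then $g=\s\!um_{D>0}\overline{c_f(-D)}g_D$, so we may take $g=g_D$. The growth of $A(m)$ is given by Proposition \ref{potential}. By (\ref{PsiE}), we have $\cS_dg_D=-4i\Psi'/\Psi$. Theorem \ref{main3}(1) thus shows that the period function is
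$$-4i\sum_{Q\in\cQ_\Delta(0)}\chi_d(Q)\frac{2a\tau+b}{Q(\tau)}.$$
This is the asserted formula, since the terms in $1/\tau$ cancel by Lemma \ref{wind}.

Let $k\geq2$. Then $g-g_f$ is a holomorphic modular form in the plus space, and its lift is a modular form of weight $2k$ on $\G$ \cite[Theorem 1]{K1}. So we may take $g=g_f$. The growth of $A(m)$ follows from (\ref{Ak}) and Cauchy's estimate.

For a form with $c>0$, let $\log_0Q$ be the branch on $\HH$ that tends to $\log c$ at $\tau=0$. If $Q=[a,b,c]$ has $a>0$ and $\tilde Q=[c,-b,a]$, then $\tau^2Q(-1/\tau)=\tilde Q(\tau)$. Letting $\tau\to0$ along the imaginary axis, we see that
$$\log_\infty Q(-1/\tau)=\log_0\tilde Q(\tau)-2\Log\tau+2\pi i.$$
The last two terms do not depend on $Q$, so they drop out by the first identity of Proposition \ref{logseries}. Hence
$$\tau^{-2k}\cS_dg(-1/\tau)=-\frac\alpha\pi\sum_{c>0}\omega(Q)\frac{\log_0Q(\tau)-\log\sqrt\Delta}{Q(\tau)^k}.$$

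We subtract the series for $\cS_dg(\tau)$. If $a,c>0$, then $\log_0Q-\log_\infty Q$ equals $0$ for $b>0$ and $-2\pi i$ for $b<0$. If $a>0>c$, we pair $Q$ in the old series with $-Q$ in the new one. In this case $\log_0(-Q)-\log_\infty Q=-\pi i$, and $\omega(-Q)(-Q)^{-k}=\omega(Q)Q^{-k}$ by (\ref{chi}). Therefore
\begin{equation}\label{PP}
\tau^{-2k}\cS_dg(-1/\tau)-\cS_dg(\tau)=i\alpha(2P_++P_0)=i\alpha(P_+-P_-).
\end{equation}
Lemma \ref{rational} now gives (\ref{period}).
\end{proof}

\section{Central values}

Let $k$ be odd, and denote the rational function (\ref{period}) by $\mathcal R(\tau)$. It has at most a simple pole at $0$, and none if $k=1$. By its definition, $\tau^{-2k}\mathcal R(-1/\tau)=-\mathcal R(\tau)$. Hence the differential
$$\Omega=\tau^{k-1}\mathcal R(\tau)\,d\tau$$
is regular at $0$ and $\infty$.

\begin{lem}\label{mellin}
The series $L(g,d;s)$ continues meromorphically to $\C$ and is holomorphic at $s=k$, with
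$$L(g,d;k)=\frac{(8\pi)^k}{(2k-1)!!}\cdot\frac i{2\alpha}\int_0^{i\infty}\Omega.$$
\end{lem}
\begin{proof}
Let $A_0$ be the constant term of $\cS_dg$. Split the Mellin transform at $v=1$ and apply Theorem \ref{main1} on $(0,1)$. For large $\re s$ this gives
\begin{multline*}
\frac{\G(s)}{(2\pi)^s}L(g,d;s)=\int_1^\infty(\cS_dg(iv)-A_0)(v^s-v^{2k-s})\frac{dv}v\\
-\frac{A_0}s+\frac{A_0}{2k-s}-\int_0^1\mathcal R(iv)v^{s-1}dv.
\end{multline*}
The Laurent expansion of $\mathcal R$ at $0$ provides the continuation. At $s=k$ only the last integral remains, and it converges. Since $\mathcal R(i/v)=v^{2k}\mathcal R(iv)$, it equals $\frac12i^{-k}\int_0^{i\infty}\Omega$. The lemma follows from $i^{1-k}\alpha=4^k(k-1)!/(2k-1)!!$.
\end{proof}

The two formulas of Theorem \ref{main2} come from the finite expression (\ref{period}) and the infinite expression (\ref{PP}) for $\mathcal R$.

\begin{proof}[Proof of Theorem \ref{main2}]
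Take the branch of $\log\tau$ with $\pi/2<\arg\tau<5\pi/2$. A keyhole contour gives
$$\int_0^{i\infty}\Omega=-\sum\Res(\log(\tau)\Omega),$$
where the sum is over the poles of $\Omega$. By (\ref{period}), a form with $a>0>c$ contributes to $\Omega$ the principal part of $-i\alpha\omega(Q)\theta_Q$ at $w>0$, and that of $i\alpha\omega(Q)\theta_Q$ at $w'<0$. Lemma \ref{legendre}(2) therefore yields
$$\int_0^{i\infty}\Omega=i\alpha\sum_{a>0>c}\omega(Q)\Delta^{-k/2}\mathsf P_{k-1}\lt(\frac b{\sqrt\Delta}\rt)\lt(\log|c|-\log a+3\pi i\rt).$$
The involution (\ref{inv}) fixes $b$, interchanges $a$ and $|c|$, and changes the sign of $\omega$. So the last factor may be replaced by $-2\log a$. With Lemma \ref{mellin}, this proves (\ref{logs}).

Now let $-D$ and $d$ be coprime and fundamental. Then $\chi_d([a,b,c])$, for $a>0$, is the character $\varepsilon(a)$ of \cite{GZ}. If $k=1$, Theorem 1.3 of \cite{GZ} states that
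$$G_1(-D,d)=-\sum_{Q\in\cQ_\Delta(0)}\chi_d(Q)\log a,$$
and (\ref{green}) follows from (\ref{logs}).

If $k\geq3$, we integrate (\ref{PP}) term by term. This is justified by (\ref{sector}) and the bound $\mathsf Q_{k-1}(x)=O(x^{-k})$ as $x\to\infty$. Lemma \ref{legendre}(3) gives
$$\int_0^{i\infty}\Omega=-4i\alpha\sum_{D>0}\overline{c_f(-D)}\,\Delta^{\frac{k-1}2}\sum_{b>\sqrt\Delta}n_\Delta(b)\,\mathsf Q_{k-1}\lt(\frac b{\sqrt\Delta}\rt),$$
where $n_\Delta(b)$ is the sum of $\chi_d([a,b,c])$ over all $a,c>0$ with $b^2-4ac=\Delta$. By the counting formula of \cite[Section 6]{GZ} (see also \cite[I.3]{GKZ}), $n_\Delta(b)$ is the number of $\G$-orbits of pairs $(z_1,z_2)$ of CM points of discriminants $-D$ and $d$ with $\cosh\mathrm{dist}(z_1,z_2)=b/\sqrt\Delta$. Hence the sum over $b$ equals $-\frac12G_k(-D,d)$, and Lemma \ref{mellin} gives (\ref{green}).
\end{proof}

\end{document}
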